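\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\e}{\varepsilon}
\newcommand{\sub}[1]{\smallskip\noindent{\bf #1}\quad}

\begin{document}
\title{Commutator width of arithmetic Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a ring of $S$-integers of a global field, with infinitely many
units, and let $G$ be a simply connected Chevalley group over $R$. We show
that every element of $G$ is a product of two commutators in types
${\rm A}_l$ $(l\ge3)$, ${\rm B}_l$, ${\rm C}_l$, ${\rm D}_l$ $(l\ge4)$,
${\rm E}_6$, ${\rm E}_7$, ${\rm E}_8$, and of three commutators in types
${\rm A}_2$, ${\rm B}_3$, ${\rm C}_3$, ${\rm F}_4$. Hazrat, Stepanov, Vavilov
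and Zhang asked for the bound three. Our result solves their problem in all
types other than ${\rm A}_1$, ${\rm B}_2$ and ${\rm G}_2$, where $G$ need not
be perfect. The bound two cannot be lowered in general.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a global field, of any characteristic, and let $S$ be a finite
nonempty set of places of $K$ containing the archimedean ones. The ring $R$ of
$S$-integers of $K$ is called a {\it Dedekind ring of arithmetic type}. We
assume throughout that $|S|\ge2$, which is to say that $R$ has infinitely many
units. Examples are $\mb Z[1/p]$, $\mb Z[\sqrt2]$ and $\mb F_q[t,t^{-1}]$. Let
$\Phi$ be a reduced irreducible root system of rank $l$ and let $G=G(\Phi,R)$
be the group of $R$-points of the simply connected Chevalley group scheme of
type $\Phi$.

The {\it commutator width} of a perfect group is the least $c$ such that each
of its elements is a product of $c$ commutators. For Chevalley groups over
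fields this is the subject of Ore's problem; see \cite{EG}. Over rings of
stable rank one it was studied by Vaserstein and Wheland \cite{VW} in type
${\rm A}$ and by Smolensky \cite{Sm} in general, by means of companion
matrices. The rings $R$ above have stable rank two. For them the finiteness
of the width is a consequence of bounded generation by root elements; see
\cite{CK}, \cite{Ta}, \cite{MRS}, \cite{KPV2}. Dennis and Vaserstein
\cite{DV} showed in this way that six commutators suffice in $\SL_n(\mb Z)$
for large $n$, and estimates in the function field case are given in
\cite{KPV1}. Deciding whether a given element is a single commutator is a
delicate Diophantine question even in rank one \cite{GMS}.

The following is Problem~6.5 of \cite{HSVZ}. There $E_{\rm ad}(\Phi,R)$
denotes the subgroup of the adjoint group $G_{\rm ad}(\Phi,R)$ generated by
the root elements. It is a quotient of $G$.

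\smallskip\noindent
{\bf Problem} (R.~Hazrat, A.~Stepanov, N.~Vavilov and Z.~Zhang). {\it Show
that, for $R$ as above, every element of $E_{\rm ad}(\Phi,R)$ is a product of
at most three commutators in $G_{\rm ad}(\Phi,R)$.}

\smallskip
In types ${\rm A}_1$, ${\rm B}_2$ and ${\rm G}_2$ this fails whenever $R$ has
a residue field with two elements, because the corresponding groups over
$\mb F_2$ are not perfect. We solve the problem in every other type. The
commutators can be taken in $G$ itself, and with four exceptions two of them
are enough.

\smallskip\noindent
{\bf Theorem.} {\it Suppose that $\Phi$ is not of type ${\rm A}_1$,
${\rm B}_2$ or ${\rm G}_2$. Then every element of $G(\Phi,R)$ is a product of
three commutators. If moreover $\Phi$ is not of type ${\rm A}_2$,
${\rm B}_3$, ${\rm C}_3$ or ${\rm F}_4$, then every element is a product of
two commutators.}

\smallskip
No form of the Riemann hypothesis is used, and no condition is imposed on the
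residue fields of $R$. The bound two is attained; see the remark in 5.3. We
do not know whether it also holds in the four types for which we obtain
three, and we do not treat ${\rm A}_1$, ${\rm B}_2$ and ${\rm G}_2$ over those
rings for which they are perfect.

The proof has two parts. We first show that every element of $G$ is conjugate
to a product of four unitriangular elements of a special shape. Removing one
commutator from such a product leaves two unitriangular factors, and some
freedom in two rows of one of them. We then use this freedom to solve linear
equations which give two matrices the same prescribed characteristic
polynomial. For a suitable polynomial this makes the remainder a commutator.

\section{Preliminaries}

\noindent{\bf 2.1.}\quad
We write $[x,y]=xyx^{-1}y^{-1}$. The set of commutators of a group is stable
under conjugation and inversion. The product of a conjugate of $a$ and a
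conjugate of $a^{-1}$ is a commutator. The next lemma is a standard device in
this subject; compare \cite{EG}.

\begin{lem}\label{lem.abs}
Let $N=N_1\supseteq\cdots\supseteq N_{r+1}=1$ be a central series of a
subgroup $N$ of some group, and let $a$ normalise all $N_j$. If $1-a$ is
bijective on every $N_j/N_{j+1}$, then all elements of $Na$ are conjugate to
$a$ and all elements of $Na^{-1}$ are conjugate to $a^{-1}$.
\end{lem}
\begin{proof}
For $x,\nu\in N_j$ we have $x(\nu a)x^{-1}\in \nu[x,a]N_{j+1}a$, and $x$ can
be chosen with $\nu[x,a]\in N_{j+1}$. Induction on $j$ gives the first
statement. The hypothesis on $a$ is inherited by $a^{-1}$.
\end{proof}

\sub{2.2.}
Let $l\ge2$. Number the simple roots $\alpha_1,\ldots,\alpha_l$ as in
Bourbaki. The root subgroups generate $G$ \cite{Ma}. Let $U^+$ and $U^-$ be
generated by the positive and the negative root subgroups, respectively. For
$J\subseteq\{1,\ldots,l\}$ let $\Phi_J$ be the subsystem spanned by the
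$\alpha_j$ with $j\in J$, and let $G_J$ be generated by the root subgroups
for $\Phi_J$. Then $G_J$ is the simply connected Chevalley group of type
$\Phi_J$ over $R$ (for components of rank one, see 2.4). Put
$U_J^\pm=U^\pm\cap G_J$ and let $N_J^\pm$ be generated by the root subgroups
for $\Phi^\pm\setminus\Phi_J$. When $\Phi_J$ has type ${\rm A}_{n-1}$ we
identify $G_J$ with $\SL_n(R)$ and $U_J^\pm$ with the groups of upper and
lower unitriangular matrices. Elementary matrices are denoted by $x_{ij}(s)$.

The group $G_J$ normalises $N_J^+$ and $N_J^-$. So for
$g_1,\ldots,g_k\in G_J$ and any signs $\e_i$ we have
\begin{equation}\label{eq.shuffle}
(N_J^{\e_1}g_1)\cdots(N_J^{\e_k}g_k)\,=\,
N_J^{\e_1}\cdots N_J^{\e_k}\,g_1\cdots g_k.
\end{equation}
This is the identity behind Tavgen's rank reduction \cite{Ta}. Put
$$Y_J\,=\,N_J^+N_J^-N_J^+N_J^-N_J^+.$$
This set is stable under conjugation by $G_J$. For $I\subseteq J$ let
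$Y_{I,J}$ be the analogue of $Y_I$ formed inside $G_J$. Then
(\ref{eq.shuffle}) gives
\begin{equation}\label{eq.Y}
Y_I\,=\,Y_J\,Y_{I,J}.
\end{equation}

\sub{2.3.}
A vector is {\it unimodular} if its entries generate the unit ideal. We use
the following well-known facts on stable rank; see \cite{Ba}.
\begin{itemize}
\item[(a)] Let $p\in R^m$ with $m\ge2$. If the entries of $p$ together with
an ideal $\mf c$ generate $R$, then $p+\mf cR^m$ contains a unimodular vector.
\item[(b)] Let $A$, $C$ be square matrices over a finite commutative ring. If
$\binom AC$ has a left inverse, then $A+XC$ is invertible for some $X$.
\item[(c)] The map $\SL_m(R)\to\SL_m(R/\mf a)$ is onto for every ideal
$\mf a\ne0$.
\end{itemize}

\sub{2.4.}
We need two arithmetic results besides strong approximation and the product
formula for Hilbert symbols. The first is this:

\smallskip
{\it Every element of $\SL_2(R)$ is a product of at most nine elementary
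matrices.}

\smallskip\noindent
For number fields this is the theorem of Morgan, Rapinchuk and Sury
\cite{MRS}. For function fields it is due to Kunyavski\u\i, Morris and
Rapinchuk, with eight in place of nine; see the Introduction and Theorem~B of
\cite{KPV2}. After merging neighbours and inserting identity matrices we may
assume that there are exactly nine factors, alternately upper and lower
triangular.

The second is Dirichlet's theorem in the following form; see the Appendix to
Chapter~I of \cite{BMS}. Let $T\supseteq S$ be a finite set of places. For
each $\wp\in T$ fix a coset of an open subgroup of $K_\wp^*$, the subgroup
being of finite index if $\wp\in S$. Then some element of $K^*$ lies in all
these cosets, has valuation $1$ at one place outside $T$, and is a unit at
all other places outside $T$.

\section{Triangular factorisations}

\noindent{\bf 3.1.}\quad
We start in rank two. The first two parts of the next proof are the usual
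stability argument. The third trades a long root for a short one by making a
matrix entry a square, an idea which goes back to \cite{BMS}; see also
\cite{Ta} and \cite{KPV1}.

\begin{lem}\label{lem.rank2}
If $\Phi$ has type ${\rm A}_2$ or ${\rm B}_2$, then $G=Y_{\{i\}}G_{\{i\}}$
for $i=1,2$.
\end{lem}
\begin{proof}
Let $g\in G$ and write $N^\pm=N^\pm_{\{i\}}$. By a move we mean left
multiplication by an element of $N^+$ or $N^-$.

\smallskip\noindent
1. Let $G=\SL_3(R)$. By symmetry we may take $i=2$. Write the first column of
$g$ as $(a,p)$ with $p\in R^2$. By 2.3(a), a move from $N^-$ makes $p$
unimodular. A move from $N^+$ then gives $a=1$, and a move from $N^-$ gives
$p=0$. The stabiliser of the first basis vector is $N^+G_{\{i\}}$. Hence
\begin{equation}\label{eq.four}
G\,=\,N^-N^+N^-N^+G_{\{i\}}.
\end{equation}

\noindent
2. Let $G=\Sp_4(R)$ with $\alpha_i$ long. Write the first column of $g$ as
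$(a,p,b)$, where $p$ lies in the symplectic plane $(R^2,\omega)$ on which
$G_{\{i\}}$ acts. A move from $N^-$ replaces $(p,b)$ by
$(p+a\xi,\,b+\omega(\xi,p)+sa)$ with arbitrary $\xi\in R^2$ and $s\in R$. As
$\omega(\xi,p)=\omega(\xi,p+a\xi)$, we can make $(p,b)$ unimodular by 2.3(a).
A move from $N^+$ adds to $a$ an arbitrary linear combination of the entries
of $(p,b)$. So we obtain (\ref{eq.four}) as before.

\smallskip\noindent
3. Let $G=\Sp_4(R)$ with $\alpha_i$ short. In $2\times2$ block form,
$G_{\{i\}}$ consists of the matrices $\diag(P,(P^T)^{-1})$ with
$P\in\SL_2(R)$. Let $\binom AC$ be the left half of $g$, so that $A^TC$ is
symmetric. The moves are $A\mapsto A+XC$ and $C\mapsto C+XA$ with $X$
symmetric. A symplectic matrix with $\det A=1$ lies in $N^-N^+G_{\{i\}}$. So
it suffices to reach $\det A=1$ by three moves, taken from $N^+$, $N^-$,
$N^+$ in turn. In between we may multiply on either side by elements of
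$G_{\{i\}}$, in view of (\ref{eq.shuffle}).

Fix a nonarchimedean place $\wp_0$, dividing $2$ if $K$ is a number field and
lying in $S$ otherwise. Let $\mf p$ be the maximal ideal of $R$ given by
$\wp_0$ if $\wp_0\notin S$, and any maximal ideal if $\wp_0\in S$.

{\it First move.} There is a symmetric $X$ with $A+XC$ invertible modulo
$\mf p$. Indeed, after a change of bases over $R/\mf p$ we have
$A=\diag(1_r,0)$, and then $X=\diag(0,1_{2-r})$ will do. So assume that $A$ is
invertible modulo $\mf p$. Let $\gamma$ be the first column of $C$ and let
$\mf c$ be the ideal generated by its entries. As $X$ runs over the symmetric
matrices with entries in $\mf p$, the vector $X\gamma$ runs over
$\mf p\mf cR^2$; this is checked locally, where one entry of $\gamma$ divides
the other. By 2.3(a) we can therefore also make the first column of $A$
unimodular. Using $G_{\{i\}}$ and the symmetry of $A^TC$ we arrive at
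$$A=\begin{pmatrix}1&0\\0&a\end{pmatrix},\qquad
C=\begin{pmatrix}x&ay\\y&c\end{pmatrix},\qquad a\notin\mf p,\quad aR+cR=R.$$

{\it Second and third moves.} The second move can produce $C=\diag(1,c')$ for
any $c'\in c+aR$. The third can then produce
$$A=\begin{pmatrix}x&c'y\\y&a'\end{pmatrix},\qquad \det A=xa'-c'y^2,$$
for any $x,y\in R$ and $a'\in a+c'R$. So it is enough to find $c'$ and $a'$
such that $a'R$ is a maximal ideal modulo which $-c'$ is a nonzero square. In
characteristic $2$ we take any $c'\ne0$ and apply Dirichlet's theorem, since
all elements of the residue fields are squares.

Suppose that the characteristic is not $2$. If $\wp_0\in S$, then $c+aR$ is
dense in $K_{\wp_0}$, because $|S|\ge2$. If $\wp_0\notin S$, then $c+aR$ is
dense in the valuation ring of the dyadic field $K_{\wp_0}$, whose units fall
into at least four square classes. So we can choose $c'$ such that
$K_{\wp_0}(\sqrt{-c'})$ is a ramified quadratic extension of $K_{\wp_0}$, and
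such that $c'$ is a unit at $\wp_0$ if $\wp_0\notin S$. The Hilbert symbol
$(\e,-c')_{\wp_0}$ then takes both values as $\e$ runs over the local units.

Let $T$ consist of $S$ and the primes of $R$ dividing $2c'$. By Dirichlet's
theorem there is an $a'\in a+c'R$ which generates a maximal ideal
$\mf q\notin T$ and has the following square classes: that of $a$ at the
primes of $R$ dividing $c'$, that of $\e$ at $\wp_0$, and that of $1$ at the
other places of $T$. The product formula gives
$$(a',-c')_{\mf q}\,=\,\prod_{\wp\in T}(a',-c')_\wp,$$
and a suitable $\e$ makes the right-hand side equal to $1$. Then $-c'$ is a
nonzero square modulo $\mf q$.
\end{proof}

\begin{prop}\label{prop.levi}
Suppose that $l\ge2$ and that $\Phi$ is not of type ${\rm G}_2$. Then
$G=Y_JG_J$ for every nonempty $J$.
\end{prop}
\begin{proof}
If the nodes $i$ and $j$ are adjacent, then (\ref{eq.Y}) and
Lemma~\ref{lem.rank2} give $Y_{\{i\}}G_{\{i\}}=Y_{\{i,j\}}G_{\{i,j\}}$. Since
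the Dynkin diagram is connected, the set $Y_{\{i\}}G_{\{i\}}$ does not depend
on $i$. It is therefore stable under right multiplication by all
$G_{\{i\}}$, and so it equals $G$. By (\ref{eq.Y}) it is contained in
$Y_JG_J$ for $i\in J$.
\end{proof}

\sub{3.2.}
The next lemma lets us share a long word between two diagonal blocks.

\begin{lem}\label{lem.share}
Let $m\ge2$ and let $N^\pm\subset\SL_{2m}(R)$ be the groups of upper and lower
block unitriangular matrices with blocks of size $m$. For every
$g\in\SL_{2m}(R)$ there are $C,h\in\SL_m(R)$ such that
$$g\,\in\,N^+N^-N^+N^-N^+\,\diag(h_1,\,Ch_2C^{-1})$$
for every factorisation $h=h_1h_2$ in $\SL_m(R)$.
\end{lem}
\begin{proof}
Write $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ and fix a
maximal ideal $\mf p$. By 2.3(b), a move from $N^+$ makes $A$ invertible
modulo $\mf p$. By 2.3(a), a further move from $N^+$ which is trivial modulo
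$\mf p$ makes the first column $Ae_1$ unimodular. Thus $d=\det A\ne0$, and
$\phi Ae_1=1$ for some row $\phi$.

By 2.3(b), some $C'=C+XA$ is invertible modulo $d$. The matrix
$C'(1+se_1\phi A)$ has the same form and has determinant $(1+s)\det C'$. So
we may assume that $\det C'\equiv1\pmod d$. By 2.3(c), $C'$ differs from an
element of $\SL_m(R)$ by a multiple of $d$, hence by a left multiple of $A$.
Thus a move from $N^-$ achieves $C\in\SL_m(R)$.

Now put $h=(AC^{-1}D-B)C$. Moves from $N^+$ change neither $C$ nor $h$, and
they can make $A$ equal to any $h_1\in\SL_m(R)$. The resulting matrix lies in
$N^-N^+\diag(h_1,D')$, where
$$D'=D-Ch_1^{-1}B=C\,h_1^{-1}h\,C^{-1}.$$
In particular $\det h=1$, and the lemma follows.
\end{proof}

\sub{3.3.}
Suppose that $\Phi$ is not of type ${\rm A}_1$, ${\rm B}_2$, ${\rm G}_2$ or
${\rm F}_4$. We fix two sets of nodes $I$, $J$ and an integer $n$ as follows.
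$$\begin{array}{c|c|c|c}
\Phi&J&I&n\\ \hline
{\rm A}_l&\{1,\ldots,l\}&\emptyset&l+1\\
{\rm B}_l,\ {\rm C}_l,\ {\rm D}_l&\{1,\ldots,l-1\}&\emptyset&l\\
{\rm E}_l&\{1,2,3,4\}&\{6,\ldots,l\}&5
\end{array}$$
Then $G_J=\SL_n(R)$, and $G_I$ commutes with $G_J$. We have $n\ge3$, with
equality only in types ${\rm A}_2$, ${\rm B}_3$ and ${\rm C}_3$. From now on
we write
$$N^\pm=N^\pm_{I\cup J},\qquad V^\pm=N^\pm U_J^\pm,$$
and we denote the projections $N^\pm G_J\to G_J$ by $g\mapsto\bar g$. Note
that $V^\pm=U^\pm$ in the classical types.

\begin{prop}\label{prop.four}
If $n\ge4$, then every element of $G$ is conjugate to a product
$v_1u_1v_2u_2$ with $u_i\in V^+$ and $v_i\in V^-$, in which the $(2,1)$ entry
of $\bar v_1$ is zero.
\end{prop}
\begin{proof}
1. We claim that $G=Y_{I\cup J}\,G_J$. In the classical types this is
Proposition~\ref{prop.levi}. In types ${\rm E}_6$, ${\rm E}_7$, ${\rm E}_8$
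let $H$ be the chain
$$\{4,5,6\},\qquad\{3,4,5,6,7\},\qquad\{1,3,4,5,6,7,8\},$$
respectively, and put $H'=H\setminus\{5\}$. Then $G_H=\SL_{2m}(R)$ with
$m=l-4$, and the two diagonal blocks are $G_{H\cap J}$ and $G_I$. By
Proposition~\ref{prop.levi}, Lemma~\ref{lem.share} with $h_2=1$, and
(\ref{eq.Y}), we get $G=Y_{H'}G_{H\cap J}$. Since $I\subseteq H'$, we have
$N^\pm_{H'}\subseteq N^\pm G_J$. The claim now follows from
(\ref{eq.shuffle}).

\smallskip\noindent
2. In this part we work in $\SL_n(R)$, with its own numbering of the nodes.
Let $g\in\SL_n(R)$. Apply Proposition~\ref{prop.levi} to the set $\{1,2,3\}$
and then Lemma~\ref{lem.share} with $m=2$. We obtain $C,h\in\SL_2(R)$ such
that
$$g\,\in\,Y_{\{1,3\}}\,\diag(h_1,\,Ch_2C^{-1},\,1_{n-4})$$
whenever $h=h_1h_2$. By 2.4, $h$ is conjugate to an alternating product of
eight elementary matrices beginning with an upper one. Cutting this word
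after the third letter, we get $h=h_1h_2$ with $h_1$ conjugate to a product
$x_{12}x_{21}x_{12}$ and $h_2$ conjugate to a product
$x_{21}x_{12}x_{21}x_{12}x_{21}$ (we omit the arguments). The latter is
conjugate to a product $x_{12}x_{21}x_{12}x_{21}$. So after conjugating $g$
by an element of $G_{\{1,3\}}=\SL_2(R)\times\SL_2(R)$, we may assume that the
block diagonal factor has the form
$$(1,x_{12})\,(1,x_{21})\,(x_{12},x_{12})\,(x_{21},x_{21})\,(x_{12},1).$$
By (\ref{eq.shuffle}), $g$ is then a product $g_1g_2g_3g_4g_5$ of alternately
upper and lower unitriangular matrices, and the $(2,1)$ entry of $g_2$ is
zero.

\smallskip\noindent
3. By parts 1 and 2 and (\ref{eq.shuffle}), every element of $G$ is conjugate
to a product $z_1z_2z_3z_4z_5$ with factors alternately in $V^+$ and $V^-$
and with $\bar z_i=g_i$ as above. This is conjugate to
$z_2\,z_3\,z_4\,(z_5z_1)$.
\end{proof}

\section{Companion matrices}

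\noindent{\bf 4.1.}\quad
We keep the notation of 3.3. Let $e_1,\ldots,e_n$ be the standard basis of
$R^n$. The companion matrix $C_f$ of a monic polynomial $f$ of degree $n$ has
characteristic polynomial $f$ and sends $e_i$ to $e_{i+1}$ for $i<n$. It lies
in $\SL_n(R)$ if $f(0)=(-1)^n$. We call a matrix $H$ {\it Hessenberg} if
$$He_i\,\in\, e_{i+1}+Re_1+\cdots+Re_i\qquad(1\le i<n).$$
The vectors $e_1,He_1,\ldots,H^{n-1}e_1$ are then the columns of a
unitriangular matrix. So $H$ is conjugate under $\SL_n(R)$ to the companion
matrix of its characteristic polynomial.

Let $M$ be the abelian normal subgroup of $U_J^+$ consisting of the matrices
$$\begin{pmatrix}1_2&X\\0&1_{n-2}\end{pmatrix}.$$
The next lemma refines the passage from triangular matrices to companion
matrices in \cite{VW}. As in \cite{PT}, 4.1, we treat the coefficients of the
characteristic polynomial as linear equations for the first row.

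\begin{lem}\label{lem.hess}
Let $f\in R[t]$ be monic of degree $n$ with $f(0)=(-1)^n$. For $v\in U_J^-$
and $u\in U_J^+$ there is an $x\in M$ such that $vux=y^{-1}y'$, where $y$ and
$y'$ are both conjugate to $C_f$ in $\SL_n(R)$.
\end{lem}
\begin{proof}
Define $\sigma\colon Re_2+\cdots+Re_n\to R^n$ by $\sigma e_{i+1}=ve_i$. Put
$b_n=e_n$ and $b_i=\sigma b_{i+1}$ for $i=n-1,\ldots,1$. The $b_i$ are the
columns of a lower unitriangular matrix. Let $y$ be the operator whose matrix
in the basis $b_1,\ldots,b_n$ is $C_f$. Then $y\sigma$ fixes
$b_2,\ldots,b_n$, and therefore $yve_i=e_{i+1}$ for $i<n$. It follows that
$yvux$ is Hessenberg for all $x\in M$. It remains to choose $x$ so that its
characteristic polynomial is $f$.

Right multiplication of a Hessenberg matrix by $x_{23}(s)$ adds $s$ to its
trace. Choose $s$ so that $H=yvu\,x_{23}(s)$ has the same trace as $C_f$.
Expansion along the first row gives
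$$\det(t-H)\,=\,t\chi_1-\sum_{j=1}^nH_{1j}\chi_j,$$
where $\chi_j$ is the characteristic polynomial of the lower right block of
$H$ of size $n-j$. For $3\le i\le n$ the $i$th row of $H$ begins with a $1$ in
column $i-1$. So left multiplication by $x_{1i}(s_i)$ subtracts from
$\det(t-H)$ the product of $s_i$ and a monic polynomial of degree $n-i+1$.
Solving for $s_3,\ldots,s_n$ in turn, we find $x'=\prod_{i\ge3}x_{1i}(s_i)$
such that $\det(t-x'H)-f$ is constant. This constant is zero because
$\det(x'H)=1$. Since $Hx'$ is conjugate to $x'H$, we can take
$x=x_{23}(s)x'$.
\end{proof}

\sub{4.2.}
Outside type ${\rm A}$ exactly one node is missing from $I\cup J$. The
coefficient of the corresponding simple root defines central series of $N^+$
and $N^-$. We call their factors {\it layers}. They are obtained by base change
from representations of the Levi subgroup defined over $\mb Z$, whose weights
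are the roots with the given coefficient; compare \cite{ABS}. Put
$$B_0=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.$$
This matrix has characteristic polynomial $t^2-t+1$, so $\det(1-B_0)=1$.
Conditions on exterior powers of the kind verified below were considered by
Cappell and Shaneson \cite{CS}.

\begin{lem}\label{lem.a}
There are a monic $f\in\mb Z[t]$ of degree $n$ with $f(0)=(-1)^n$ and an
element $b\in G_I$ such that, for $a=C_f\,b$, the map $1-a$ is bijective on
all layers of $N^+$ and $N^-$.
\end{lem}
\begin{proof}
In type ${\rm A}$ there is nothing to prove. In the other types $a$ will be
defined over $\mb Z$. So it is enough to check that, over every algebraically
closed field, $a$ does not have the eigenvalue $1$ on any layer of $N^+$; on
$N^-$ the eigenvalues are the inverse ones. Let $\lambda_1,\ldots,\lambda_n$
be the roots of $f$ in such a field.

\smallskip\noindent
1. In types ${\rm B}$, ${\rm C}$, ${\rm D}$ we have $b=1$, and the eigenvalues
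are among the $\lambda_i$ and the $\lambda_i\lambda_j$ with $i\le j$. So it
suffices that $f$ and $f^*(t)=t^nf(1/t)$ have no common root. For $n=2k$ take
$$f=(t^2-1)(t^{n-2}-1)+t^{k-1}.$$
Then $f-f^*=t^{k-1}(1-t^2)$, and $f$ takes the values $\pm1$ at $0$, $1$ and
$-1$. For $n=2k+1$ take
$$f=t^n-1+(-t)^k.$$
Then $f+f^*=(-t)^k(1+t)$ and $f(0)=f(-1)=-1$.

\smallskip\noindent
2. In type ${\rm E}_l$ we have $G_J\times G_I=\SL_5(R)\times\SL_{l-4}(R)$.
With $E$ and $F$ the natural modules of the two factors, or their duals, the
layers of $N^+$ have the weights of
$${\textstyle\bigwedge^2E\otimes F,\quad \bigwedge^4E\otimes\bigwedge^2F,\quad
E\otimes\bigwedge^3F,\quad\bigwedge^3E\otimes\bigwedge^4F,\quad F.}$$
Only the first two occur for $l=6$, and only the first three for $l=7$. Take
$$f\,=\,(t-1)(t^4+t^2+1)+t^2\,=\,t^5-t^4+t^3+t-1.$$
Put $b=1$ for $l=6,7$ and $b=\diag(B_0,B_0)$ for $l=8$. Let $\zeta$ be a root
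of $t^2-t+1$. Then $\zeta\ne1$, which settles the fifth layer. For the others
it suffices to show that
$$\lambda_i\notin\{1,\zeta^{\pm1},\zeta^{\pm2}\}\qquad\text{and}\qquad
\lambda_i\lambda_j\notin\{1,\zeta^{\pm1}\}\quad(i\ne j).$$
The first statement holds because these five numbers are nonzero roots of
$(t-1)(t^4+t^2+1)$. For the second, put $\mu=\lambda_i\lambda_j$ and write
$$f=(t^2+xt+\mu)(t^3+pt^2+qt-\mu^{-1}).$$
The coefficients of $t^4$ and $t$ give $p=-1-x$ and $q=\mu^{-1}+x\mu^{-2}$.
Those of $t^3$ and $t^2$ then give
\begin{align*}
x^2+(1-\mu^{-2})x+1-\mu-\mu^{-1}&=0,\\
x^2+(\mu-\mu^3)x-\mu-\mu^3&=0.
\end{align*}
For $\mu=1$ these read $x^2=1$ and $x^2=2$. For $\mu^2-\mu+1=0$ they read
$x^2+(1+\mu)x=0$ and $x^2+(1+\mu)x=\mu-1$. Both pairs are contradictory in
every characteristic.
\end{proof}

\begin{prop}\label{prop.comm}
For $v\in V^-$ and $u\in V^+$ there is an $x\in M$ such that all elements of
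$vuxN^+$ are commutators in $G$.
\end{prop}
\begin{proof}
Take $f$, $b$, $a$ from Lemma~\ref{lem.a}, and write
$\bar v\bar ux=y^{-1}y'$ as in Lemma~\ref{lem.hess}. Since $b$ commutes with
$G_J$, we have
$$vuxN^+\,\subseteq\,\big(N^-(yb)^{-1}\big)\big(y'b\,N^+\big).$$
The elements $yb$ and $y'b$ are conjugate to $a$ under $G_J$, which
normalises $N^\pm$. By Lemma~\ref{lem.abs}, the first coset consists of
conjugates of $a^{-1}$ and the second of conjugates of $a$.
\end{proof}

\section{Proof of the main theorems}

\noindent{\bf 5.1.}\quad
The factor $x$ in Proposition~\ref{prop.comm} can be produced by varying the
other commutator. This is where the zero entry in
Proposition~\ref{prop.four} is needed.

\begin{thm}
Let $\Phi$ be of type ${\rm A}_l$ with $l\ge3$, of type ${\rm B}_l$,
${\rm C}_l$ or ${\rm D}_l$ with $l\ge4$, or of type ${\rm E}_6$, ${\rm E}_7$
or ${\rm E}_8$. Then every element of $G$ is a product of two commutators.
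\end{thm}
\begin{proof}
It is enough to consider $z=v_1u_1v_2u_2$ as in Proposition~\ref{prop.four}.
There is a $\beta$ in the upper left subgroup $\SL_2(R)$ of $G_J$ such that
$q=u_1\beta$ satisfies
$$\bar q=\begin{pmatrix}B_0&*\\0&D\end{pmatrix}$$
with $D$ unitriangular. Conjugation by $\bar q$ acts on $M$ by
$X\mapsto B_0XD^{-1}$. The map $X\mapsto X-B_0XD^{-1}$ is the sum of the
bijection $X\mapsto(1-B_0)X$ and a nilpotent map commuting with it, so it is
bijective. Hence, as $\xi$ runs over $M$, the element $\nu=[\xi,q]$ runs over
a set of representatives for $MN^+/N^+$.

The element $\nu q=\xi q\xi^{-1}$ is conjugate to $q$. Therefore
$$c\,=\,(v_1qv_1^{-1})(\nu q)^{-1}$$
is a commutator. Since $q^{-1}u_1=\beta^{-1}$, we have
$$c^{-1}z\,=\,\nu q\,v_1q^{-1}u_1v_2u_2\,=\,\nu u_1\,v\,u_2,
\qquad\text{where}\quad v=(\beta v_1\beta^{-1})\,v_2.$$
The $(2,1)$ entry of $\bar v_1$ vanishes, so $\beta\bar v_1\beta^{-1}$ is
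lower unitriangular and $v\in V^-$. Put $u=u_2u_1\in V^+$. Then $c^{-1}z$ is
conjugate to
$$v\,u\,(u_1^{-1}\nu u_1).$$
Here $v$ and $u$ do not depend on $\xi$. Let $x\in M$ be given by
Proposition~\ref{prop.comm}. As $u_1$ normalises $MN^+$ and $N^+$, we can
choose $\xi$ with $u_1^{-1}\nu u_1\in xN^+$. Then $c^{-1}z$ is a commutator.
\end{proof}

\sub{5.2.}
Four types remain. The way of combining triangular factors into commutators
in part~2 below goes back to Dennis and Vaserstein \cite{DV}, and part~4
follows the use of Coxeter elements in \cite{Sm}.

\begin{thm}
Let $\Phi$ be of type ${\rm A}_2$, ${\rm B}_3$, ${\rm C}_3$ or ${\rm F}_4$.
Then every element of $G$ is a product of three commutators.
\end{thm}
\begin{proof}
1. We first show that every $z\in G$ is conjugate to an element of
$(U^-U^+)^3$. In all four cases $G_{\{1,2\}}=\SL_3(R)$. Put
$Z^\pm=N^\pm_{\{2\}}\cap G_{\{1,2\}}$. By Proposition~\ref{prop.levi} and
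(\ref{eq.four}),
$$z\,\in\, Y_{\{1,2\}}\,Z^-Z^+Z^-Z^+\,h\qquad\text{with}\quad h\in G_{\{2\}}.$$
Write $h=h_1\cdots h_9$ as in 2.4. Then $h=(h_1h_2h_1^{-1})\,h'$, where
$h'=(h_1h_3)h_4\cdots h_9$ is an alternating product of seven elementary
matrices. The element $h_1h_2h_1^{-1}$ is conjugate in $G_{\{2\}}$ to some
$x_{23}(s)=[x_{13}(1),x_{21}(-s)]$, so it lies in $Z^+Z^-Z^+Z^-$. Now
(\ref{eq.shuffle}) gives
$$z\,\in\,(N^-_{\{2\}}N^+_{\{2\}})^3N^-_{\{2\}}\,h'.$$
After conjugating by an element of $G_{\{2\}}$ we may assume that
$h'\in(U^-_{\{2\}}U^+_{\{2\}})^3$. Then $z\in(U^-U^+)^3U^-$ by
(\ref{eq.shuffle}), and a further conjugation removes the last factor.

\smallskip\noindent
2. In any group we have the identity
$$v_1u_1v_2u_2v_3u_3\,=\,[v_1u_1v_2,\,u_2v_1^{-1}]\cdot
(u_2u_1)(v_2v_1v_3)\,u_3.$$
So it remains to show that $vu$ is a product of two commutators for all
$v\in U^-$ and $u\in U^+$.

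\smallskip\noindent
3. In types ${\rm A}_2$, ${\rm B}_3$ and ${\rm C}_3$,
Proposition~\ref{prop.comm} shows that $vux$ is a commutator for some
$x\in M$. Every element of $M$ is a commutator of an element of $M$ with
$\diag(B_0,1)$, because $1-B_0$ is invertible. This settles these types.

\smallskip\noindent
4. In type ${\rm F}_4$ let $w\in G$ represent the Coxeter element
$s_4s_3s_2s_1$. The sixth power of this element is $-1$, which has length
$24$, so the word $(s_4s_3s_2s_1)^6$ is reduced. Hence the groups
$U_k=U^+\cap w^kU^-w^{-k}$ satisfy
$$U_1\subset\cdots\subset U_6=U^+,\qquad
U_k=U_1\cdot wU_{k-1}w^{-1}\quad(2\le k\le6).$$
An element of $U_kw$ thus has the form $dwu'$ with $d\in U_1$ and
$u'\in U_{k-1}$, and it is conjugate to $u'dw\in U_{k-1}w$. So every element
of $U^+w$ is conjugate to an element of $U_1w$. The same holds for
$U^-w=w^6(U^+w)w^{-6}$.

Let $vw$ and $u^{-1}w$ be conjugate to $d_1w$ and $d_2w$, with $d_i\in U_1$.
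As $d_1w=(d_1d_2^{-1})(d_2w)$, the element $vu=(vw)(u^{-1}w)^{-1}$ is the
product of a conjugate of $d_1d_2^{-1}$ and a commutator. The roots of $U_1$
are
$$\alpha_4,\quad\alpha_3+\alpha_4,\quad\gamma,\quad\alpha_1+\gamma,
\qquad\text{where}\quad\gamma=\alpha_2+2\alpha_3+2\alpha_4.$$
No sum of two of them is a root, so $U_1\cong R^2\oplus R^2$. The group
$G_{\{3\}}$ acts naturally on the first summand and trivially on the second,
while $G_{\{1\}}$ acts trivially on the first and naturally on the second.
Hence every element of $U_1$ is a commutator of an element of $U_1$ with
$(B_0,B_0)\in G_{\{1\}}\times G_{\{3\}}$.
\end{proof}

\sub{5.3.}
{\bf Remark.} Suppose that $K$ has a real place and that $l\ge5$ is odd. Then
the commutator width of $\Sp_{2l}(R)$ is exactly two, since $-1$ is not a
commutator even in $\Sp_{2l}(\mb R)$. We recall the standard argument. The
universal cover of $\Sp_{2l}(\mb R)$ carries a homogeneous quasimorphism
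$\rho$ which restricts to $\frac1{2\pi}\arg\det$ on the cover of the unitary
group; see \cite{BG}. If $[x,y]=-1$, then the commutator
$c=[\tilde x,\tilde y]$ of two lifts is central, so
$c^k=[\tilde x^k,\tilde y]$ for all $k$. A quasimorphism is bounded on
commutators, whence $\rho(c)=0$. But $c$ lifts $-1$, so
$\rho(c)\in l/2+\mb Z$, a contradiction.

\end{document}
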